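\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tm}{t_{\rm mix}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\rm TV}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf Non-Monotone Convergence to Equilibrium\\ for the Ferromagnetic Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer two open questions on the Glauber dynamics for the ferromagnetic Ising model without external field, that is, on the logit dynamics for symmetric graphical coordination games. Both answers are negative.

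Levin, Peres and Wilmer asked whether the largest total variation distance $\bar d(t)$ between two copies of the dynamics is increasing in each coupling. We show that it is not, and that the mixing time is not either. For every $\varepsilon\in(0,1/2)$, including the usual $\varepsilon=1/4$, raising one coupling on a path can reduce $\tm(\varepsilon)$ by a constant factor, although on a path it cannot reduce the relaxation time. For $\varepsilon$ close to $1/2$, adding one edge to an unweighted graph can reduce $\tm(\varepsilon)$ by as large a factor as we wish.

Peres conjectured that $\bar d(t)$ is attained by the all-plus and all-minus starting states. We disprove this on an unweighted graph with $14$ vertices, and we disprove it in continuous time as well.

Our examples come from the potential landscape at low noise: we keep its highest barrier fixed and change what lies below it. The monotonicity of the spectral gap is not decided here.
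\end{abstract}

\section{Introduction}
Consider a network of players, each of whom chooses one of two strategies and gains from agreeing with her neighbors. In the \emph{logit dynamics} \cite{blume}, one random player at a time revises her choice by a noisy best response. When neither strategy is intrinsically better, this is the heat-bath Glauber dynamics for the ferromagnetic Ising model, and the stake of the game on an edge is the \emph{coupling} of that edge.

The dynamics reaches equilibrium by forgetting its starting profile, and the couplings are what makes it remember. This suggests two questions. (1) Does a stronger coupling always slow down the convergence? (2) Are the two unanimous profiles always the hardest to forget?

Both have been posed in a precise form. Let $\bar d(t)$ be the largest total variation distance between the laws at time $t$ of two copies of the dynamics. Levin, Peres and Wilmer \cite[Chapter~23, Question~2]{lpw} ask whether the spectral gap is monotone in the couplings and, as the most general form of the question, whether $\bar d(t)$ is increasing in each coupling for every fixed $t$. Peres \cite[Conjecture~2.2]{simons} conjectured that the maximum in $\bar d(t)$ is attained by the all-plus and all-minus profiles.

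We show that both statements about $\bar d(t)$ are false. In Section~\ref{sec:edge} we prove that adding an edge to an unweighted graph on six vertices can decrease $\bar d(t)$. On four vertices, it can decrease the mixing time $\tm(\varepsilon)$ when $\varepsilon$ is close to $1/2$. These examples are elementary, but they only concern an early stage of the convergence. They leave room for monotonicity to hold once the dynamics is close to equilibrium.

Our main result, in Section~\ref{sec:main}, rules this out. For \emph{every} $\varepsilon\in(0,1/2)$ there is a path on which raising one coupling reduces $\tm(\varepsilon)$ by a constant factor, and $\bar d(t)$ fails to be monotone at every level in $(0,1)$. Since the relaxation time on a path is monotone in the couplings \cite{nacu}, the mixing time and the relaxation time can move in opposite directions.

In Section~\ref{sec:start} we turn to the second question. We exhibit unweighted graphs of maximum degree $4$ on which the unanimous profiles are not the extremal pair. The overlap between the two laws can be smaller, by an arbitrarily large factor, for another pair of starting profiles.

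Our starting point is the low-noise analysis of Auletta, Ferraioli, Pasquale, Penna and Persiano \cite{afppp}, who read the behaviour of the logit dynamics off the cheapest paths in the potential landscape. They show that, for large inverse noise $\beta$, the mixing time is $e^{\beta\zeta(1\pm o(1))}$, where $\zeta$ is the highest barrier that a path is forced to climb. For coordination games they bound the mixing time through the cutwidth of the graph, a quantity that can only grow when edges are added. We use the same landscape one order further down. A stronger coupling may leave the highest barrier where it is and lift the bottom of an intermediate well, so that a trajectory which has crossed one barrier crosses the next more easily. We also use barriers as components, since a barrier of prescribed height behaves like a player with a clock of prescribed speed. Finally, when two starting profiles face the same barrier, we count their cheapest paths.

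\paragraph{Related works.}
The monotonicity of the relaxation time was conjectured by Peres. Nacu \cite{nacu} proved it on cycles, and hence on paths, using the fact that in one dimension the expected spins obey closed linear equations \cite{glauber}. We use these equations too. Kargin \cite{kargin} proved monotonicity in the temperature for the mean-field model. Ding and Peres \cite{dp} showed that, to leading order in the number of vertices, no ferromagnet mixes faster than the one with no edges. The connection between cutwidth and the Ising dynamics goes back to Berger, Kenyon, Mossel and Peres \cite{bkmp}.

The closest earlier result is due to Shirai \cite{shirai}: the expectation of a single spin at a fixed time, starting from the all-plus state, need not be increasing in the couplings. Our Lemma~\ref{le:source} is an instance of his phenomenon, integrated over time. One expectation gives only a lower bound on the total variation distance, so his result does not decide question~(1). The point of Section~\ref{sec:main} is to make an early-time effect of this kind determine the distance at the mixing time.

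As for question~(2), the extremal states were known not to be the worst pair in some other monotone systems, such as the noisy voter model on a star \cite{simons}. A different kind of monotonicity, in the set of updates, holds for the Ising model started from the all-plus state \cite{pw} and fails for several other models \cite{holroyd}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} contains the definitions and the two tools that we use. Section~\ref{sec:edge} treats the addition of an edge, Section~\ref{sec:main} the mixing time at an arbitrary threshold, and Section~\ref{sec:start} the extremal starting profiles.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Games.}
There is a set $V$ of $n$ players, each with strategies $\pm1$, and there are couplings $J_{uv}=J_{vu}\geq0$ for $u\neq v$. In the profile $\x\in\{\pm1\}^V$, player $v$ has utility
$$U_v(\x)=x_v\sum_{u\neq v}J_{uv}x_u\,.$$
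This is a potential game with potential $\Phi(\x)=-\sum_{\{u,v\}}J_{uv}x_ux_v$. We absorb the inverse noise into the couplings. Thus an \emph{unweighted graph at inverse noise $\beta$} has coupling $\beta$ on its edges and $0$ elsewhere.

\paragraph{Logit dynamics.}
At each step a uniformly random player $v$ is selected, and she flips her strategy with probability
\begin{equation}\label{eq:flip}
\frac{1}{1+e^{2U_v(\x)}}\,.
\end{equation}
Here $2U_v(\x)$ is the increase in potential caused by the flip. The transition matrix $P$ is reversible with respect to the Ising measure $\pi\propto e^{-\Phi}$, and it commutes with the global flip $\x\mapsto-\x$. The continuous-time dynamics has kernel $H_\tau=e^{\tau n(P-I)}$.

\paragraph{Markov chains.}
We set
$$d(t)=\max_{\x}\tv{P^t(\x,\cdot)-\pi},\qquad
\bar d(t)=\max_{\x,\y}\tv{P^t(\x,\cdot)-P^t(\y,\cdot)},$$
and $\tm(\varepsilon)=\min\{t:d(t)\leq\varepsilon\}$. The function $d$ is non-increasing and $\bar d\leq2d$. For an irreducible continuous-time chain we write $\delta(\tau)$ and $\bar\delta(\tau)$ for the corresponding distances.

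\paragraph{Further notation.}
We write $\1$ for the all-ones vector, $\e_i$ for a coordinate vector, and $\x^S$ for the profile obtained from $\x$ by flipping the players in $S$.

\subsection{Proof techniques}

\paragraph{Two time scales.}
At low noise the dynamics sits in the wells of the potential and makes rare jumps between them. The next lemma describes these jumps. The matrix limit in it is due to M\"ohle \cite{mohle}, and we include a proof for completeness.

\begin{lemma}\label{le:scales}
Let $P_\Lambda=P_\infty+R/\Lambda+O(\Lambda^{-2})$, as $\Lambda\to\infty$, be irreducible stochastic matrices on a finite set. Suppose that from every state the chain $P_\infty$ can reach its set $\Omega_0$ of absorbing states, and put $\Pi=\lim_t P_\infty^t$ and $G=\Pi R\,\Pi$. If $t/\Lambda\to s>0$, then
$$P_\Lambda^t\to\Pi e^{sG}.$$
If moreover the continuous-time chain on $\Omega_0$ with generator $G|_{\Omega_0\times\Omega_0}$ is irreducible, then the distances $d(t)$ and $\bar d(t)$ of $P_\Lambda$ converge to the distances $\delta(s)$ and $\bar\delta(s)$ of that chain.
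\end{lemma}
\begin{proof}
We use the maximum row sum norm. Let $m=\lfloor\sqrt\Lambda\rfloor$. Since $P_\infty^i\to\Pi$ exponentially fast,
$$P_\Lambda^m=P_\infty^m+\frac1\Lambda\sum_{i=0}^{m-1}P_\infty^iR\,P_\infty^{m-1-i}+O\!\left(\frac{m^2}{\Lambda^2}\right)
=\Pi+\frac m\Lambda G+O\!\left(\frac1\Lambda\right).$$
Write $t=jm+r$ with $0\leq r<m$. We have $\Pi G=G\Pi=G$, so $(\Pi+mG/\Lambda)^i=\Pi(I+mG/\Lambda)^i$ for $i\geq1$, and these matrices are bounded for $i\leq j$. Telescoping gives
$$P_\Lambda^{jm}=\Pi(I+mG/\Lambda)^j+O(j/\Lambda)\to\Pi e^{sG}.$$
The last $r$ steps do not change the limit, because $P_\Lambda^r=P_\infty^r+O(m/\Lambda)$ and $\Pi e^{sG}P_\infty^r=\Pi e^{sG}$.

Every limit point of the stationary distributions of $P_\Lambda$ is invariant under $\Pi e^{sG}$, so it is the stationary distribution of the limit chain. Each row of $\Pi e^{sG}$ is a mixture of the rows indexed by $\Omega_0$. By convexity, the limits of the maxima defining $d$ and $\bar d$ are therefore attained in $\Omega_0$.
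\end{proof}

\paragraph{Shortest paths.}
For $S\subseteq V$, let $w_\x(S)$ be the sum, over all orderings of $S$, of the product of the probabilities~\eqref{eq:flip} met when the players of $S$ are flipped in that order, starting from $\x$. Reaching $\x^S$ from $\x$ takes at least $|S|$ steps, and
\begin{equation}\label{eq:short}
P^{|S|}(\x,\x^S)=\frac{w_\x(S)}{n^{|S|}}\,,\qquad
H_\tau(\x,\x^S)=\frac{\tau^{|S|}}{|S|!}\,w_\x(S)+O(\tau^{|S|+1})\quad(\tau\to0).
\end{equation}

\section{Adding an edge}\label{sec:edge}
In this section we compare a perfect matching with the path obtained by joining its edges. The two graphs have cutwidth $1$, so their dynamics evolve on the same time scale $e^{2\beta}$. We first identify the dynamics on that scale.

\begin{lemma}\label{le:paths}
Consider an unweighted disjoint union of paths, each with at least two vertices, and let $t=\lfloor ne^{2\beta}\tau\rfloor$ with $\tau>0$. As $\beta\to\infty$, the distances $d(t)$ and $\bar d(t)$ converge to the distances at time $\tau$ of a system of independent signs, one for each path. The sign of a path with $k$ vertices flips at rate $1/(k-1)$.
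\end{lemma}
\begin{proof}
Apply Lemma~\ref{le:scales} with $\Lambda=e^{2\beta}$. Under $P_\infty$, the selected player follows the majority of her neighbors and breaks ties by a fair coin. The leftmost disagreement on a path can move left and leave the path. Hence the absorbing profiles, which are those constant on each path, can be reached from everywhere.

From an absorbing profile, the only moves of order $1/\Lambda$ are flips of endpoints, and each has coefficient $1/n$ in $R$. After such a flip, on a path with $k$ vertices, the number of flipped players performs a birth-and-death chain on $\{0,\ldots,k\}$ started at $1$. It is the random walk on a line with conductances $1,\frac12,\ldots,\frac12,1$, of total resistance $2(k-1)$. It thus reaches $k$ before $0$ with probability $1/(2(k-1))$. There are two endpoints, so the sign of the path flips at rate $1/(n(k-1))$ under $G$.
\end{proof}

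A sign that starts at $+1$ and flips at rate $r$ has mean $e^{-2r\tau}$ at time $\tau$. This is all we need to answer question~(1).

\begin{theorem}\label{th:dbar}
There is an unweighted graph on six vertices such that, for all large $\beta$, adding one edge strictly decreases $\bar d(t)$ at time $t=\lfloor 6e^{2\beta}/20\rfloor$.
\end{theorem}
\begin{proof}
Use Lemma~\ref{le:paths} with $\tau=1/20$. For the path on six vertices, $\bar d(t)\to e^{-2\tau/5}<0.981$. For three disjoint edges, the limit consists of three independent signs of mean $\pm m$, where $m=e^{-2\tau}$. The majority of these signs has mean $\pm(3m-m^3)/2$, so $\lim\bar d(t)\geq(3m-m^3)/2>0.986$. The path is obtained from the three edges by two edge additions. For one of them, the limit of $\bar d(t)$ strictly decreases.
\end{proof}

The same computation shows that the effect on the mixing time can be large.

\begin{theorem}\label{th:four}
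Let $\varepsilon\in(0,1/2)$. Let $\tm$ refer to two disjoint edges and $\tm'$ to the path on four vertices, both unweighted. Then
$$\lim_{\beta\to\infty}\frac{\tm'(\varepsilon)}{\tm(\varepsilon)}
=\frac{3\log(2\varepsilon)}{\log\left(\sqrt{1+4\varepsilon}-1\right)}\,.$$
This limit is smaller than $1$ at $\varepsilon=0.44$, and it tends to $0$ as $\varepsilon\to1/2$.
\end{theorem}
\begin{proof}
In the limit of Lemma~\ref{le:paths}, the path has $\delta'(\tau)=\frac12e^{-2\tau/3}$. For two independent signs, the starting state is the only one with probability above $1/4$, so $\delta(\tau)=\frac14\left((1+e^{-2\tau})^2-1\right)$. Both functions are continuous and strictly decreasing. Hence the mixing times, divided by $4e^{2\beta}$, converge to the solutions of $\delta'(\tau)=\varepsilon$ and $\delta(\tau)=\varepsilon$. These are $-\frac32\log(2\varepsilon)$ and $-\frac12\log(\sqrt{1+4\varepsilon}-1)$.
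\end{proof}

\section{Mixing time at every threshold}\label{sec:main}
At $\varepsilon=1/4$ the limit in Theorem~\ref{th:four} is larger than $1$, so a different mechanism is needed. In this section we prove the following.

\begin{theorem}\label{th:main}
For every $\varepsilon\in(0,1/2)$ there are a constant $c>0$ and a path with the following property. For every large $\Lambda$ there are positive couplings $J\leq J'$ on its edges, differing on a single edge, whose mixing times satisfy
$$\tm'(\varepsilon)\leq(1-c)\,\tm(\varepsilon)\,,$$
and $\tm'(\varepsilon)\to\infty$ as $\Lambda\to\infty$. Moreover, there is a time $t$ at which
$$d'(t)<\varepsilon<d(t)\qquad\text{and}\qquad\bar d\,'(t)<2\varepsilon<\bar d(t)\,.$$
\end{theorem}

The path has three parts. At one end is a \emph{source}, which contains the edge that we strengthen and whose mean is non-monotone at early times. At the other end is a slow \emph{receiver}. They are joined by a long, weakly coupled \emph{delay line}. At the mixing time everything but the receiver has equilibrated, and the distance from equilibrium is exactly half the mean of the receiver. The line is so long that what the receiver has heard by then comes almost entirely from the early life of the source.

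\subsection{Players with prescribed clocks}
Take sites $0,\ldots,k$ with \emph{speeds} $r_0,\ldots,r_k>0$, and \emph{links} $b_0,\ldots,b_{k-1}\geq0$, where $b_i$ joins $i$ to $i+1$. Put $b_{-1}=b_k=0$. The \emph{slow chain} is the continuous-time chain on $\{\pm1\}^{k+1}$ in which, from state $\s$, site $i$ flips at rate
\begin{equation}\label{eq:rate}
q_i(\s)=\frac{r_i}{2}\left(e^{-2b_{i-1}s_{i-1}s_i}+e^{-2b_is_is_{i+1}}\right).
\end{equation}
We realize each site by a barrier. On a path with $n=2(k+1)$ players, group the players into consecutive pairs numbered $0,\ldots,k$. Give the edge inside pair $i$ the coupling $\frac12\log(\Lambda/r_i)$, and give the edge between pairs $i$ and $i+1$ the coupling $b_i$.

\begin{lemma}\label{le:clock}
For every $\tau>0$, as $\Lambda\to\infty$, the distances $d$ and $\bar d$ of the logit dynamics on this path at time $\lfloor n\Lambda\tau\rfloor$ converge to the distances $\delta(\tau)$ and $\bar\delta(\tau)$ of the slow chain.
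\end{lemma}
\begin{proof}
By~\eqref{eq:flip}, the transition probabilities are analytic in $1/\Lambda$ near $0$. Under $P_\infty$ the selected player copies her partner. The absorbing profiles are those in which all pairs agree, and $\Pi$ resolves a disagreeing pair to either sign with probability $1/2$.

From an absorbing profile $\s$, the left player of pair $i$ is selected and flips with probability
$$\frac{r_i}{n\Lambda}\,e^{-2b_{i-1}s_{i-1}s_i}+O(\Lambda^{-2})\,.$$
For the right player the exponential is $e^{-2b_is_is_{i+1}}$. Hence pair $i$ flips at rate $q_i(\s)/n$ under $G$, and Lemma~\ref{le:scales} applies.
\end{proof}

The means of the slow chain obey linear equations. Since $e^{-2bu}=\cosh2b-u\sinh2b$ for $u=\pm1$, the generator sends the function $s_i$ to $-2s_iq_i(\s)=-(A\s)_i$, where $A$ is the tridiagonal matrix with entries
\begin{equation}\label{eq:A}
A_{ii}=r_i(\cosh2b_{i-1}+\cosh2b_i),\quad
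A_{i,i-1}=-r_i\sinh2b_{i-1},\quad
A_{i,i+1}=-r_i\sinh2b_i\,.
\end{equation}
The vector of means at time $\tau$, starting from $\s$, is therefore $e^{-\tau A}\s$. The matrix $A$ has non-positive off-diagonal entries and positive row sums. So $e^{-\tau A}$ has non-negative entries and row sums at most $1$.

\subsection{The source}
The source is the slow chain on two sites with speeds $1/9$ and $1$ and with link $b$. Let $f_b(u)\in[0,1]$ be the mean of its first site at time $u$, starting from $\1$. We fix
$$b=\tfrac12\log5,\qquad b'=\tfrac12\log20,\qquad D(u)=f_{b'}(u)-f_b(u)\,.$$

\begin{lemma}\label{le:source}
$\displaystyle\int_0^\infty e^{-u}D(u)\,du<0$.
\end{lemma}
\begin{proof}
Write $C=\cosh2b$ and $S=\sinh2b$. The integral $\int_0^\infty e^{-u}f_b(u)\,du$ is the first entry $v_1$ of $(I+A)^{-1}\1$. By~\eqref{eq:A},
$$(10+C)v_1-Sv_2=9,\qquad -Sv_1+(2+C)v_2=1\,.$$
Using $C^2-S^2=1$ we get $v_1=(18+9C+S)/(21+12C)$. For $e^{2b}=5$ we have $(C,S)=(2.6,\,2.4)$ and $v_1=73/87$. The same formula with $e^{2b'}=20$ has $(C,S)=(10.025,\,9.975)$ and gives $394/471$. Finally, $394\cdot87=34278<34383=73\cdot471$.
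\end{proof}

\subsection{The delay line}
Fix $\varepsilon\in(0,1/2)$. For an integer $\ell\geq2$, put
$$T=\frac{\ell-1}{2}\,,\qquad \mu=\frac1T\log\frac1{2\varepsilon}\,.$$
We consider the slow chain on the sites $0,\ldots,\ell+2$ with the following parameters.
\begin{itemize}
\item Site $0$, the receiver, has speed $\mu/2$.
\item Sites $1,\ldots,\ell$, the delay line, have speed $1/2$.
\item Sites $\ell+1$ and $\ell+2$, the source, have speeds $1/9$ and $1$.
\item The links $b_0,\ldots,b_\ell$ are all equal to a small number $K\geq0$. The last link is either $b$ or $b'$.
\end{itemize}
Primed quantities refer to the choice $b'$. Let $m(\tau)=\e_0^{\sf T}e^{-\tau A}\1$ be the mean of the receiver starting from $\1$. At $K=0$ we have $m(\tau)=m'(\tau)=e^{-\mu\tau}$, which equals $2\varepsilon$ at $\tau=T$.

The first lemma says that near time $T$ only the receiver counts.

\begin{lemma}\label{le:exact}
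If $\ell$ is large enough, then for all $(K,\tau)$ sufficiently close to $(0,T)$,
$$\delta(\tau)=\tfrac12m(\tau)\qquad\text{and}\qquad\bar\delta(\tau)=m(\tau)\,.$$
The same holds for the primed chain.
\end{lemma}
\begin{proof}
Let $p_\tau$ be the kernel of the slow chain and let $\nu$ be its stationary distribution. At $K=0$ the receiver, the sites of the line and the source evolve independently. Thus
$$\frac{p_T(\x,\y)}{\nu(\y)}=(1+2\varepsilon x_0y_0)\cdot\prod_{i=1}^{\ell}\left(1+e^{-T}x_iy_i\right)\cdot\rho_T(\x,\y)\,,$$
where $\rho_T$ is the corresponding ratio for the source. As $\ell\to\infty$, we have $\ell e^{-T}\to0$. We also have $\rho_T\to1$ uniformly, because the source is a fixed irreducible chain. So for large $\ell$,
\begin{equation}\label{eq:sign}
x_0y_0\,\bigl(p_\tau(\x,\y)-\nu(\y)\bigr)>0\qquad\text{for all }\x,\y
\end{equation}
at $(K,\tau)=(0,T)$. For a fixed $\ell$ these are finitely many strict inequalities. By continuity they hold in a neighborhood of $(0,T)$.

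The distribution $\nu$ is invariant under the global flip, so $y_0$ has mean $0$ under $\nu$. Hence~\eqref{eq:sign} gives
$$\tv{p_\tau(\x,\cdot)-\nu}=\tfrac12x_0\sum_{\y}y_0\,p_\tau(\x,\y)=\tfrac12x_0\,\e_0^{\sf T}e^{-\tau A}\x\,.$$
Since $e^{-\tau A}$ is non-negative, the maximum is attained at $\x=\1$, and $\delta=m/2$. Next, $\bar\delta\leq2\delta=m$. The receiver has means $m$ and $-m$ when the chain starts from $\1$ and $-\1$, so $\bar\delta\geq m$.
\end{proof}

The second lemma says that the line delivers to the receiver the integral of Lemma~\ref{le:source}.

\begin{lemma}\label{le:delay}
For a fixed $\ell$ and $K\to0$, uniformly for $\tau$ in bounded intervals,
$$m'(\tau)-m(\tau)=K^{\ell+1}\,\Gamma(\tau)+O(K^{\ell+2})\,,$$
where $\Gamma$ is continuous. If $\ell$ is large enough, then $\Gamma(T)<0$.
\end{lemma}
\begin{proof}
Let $A^0$ be the matrix $A$ at $K=0$, and put $W=A^0-A$. The matrix $A^0$ is block diagonal. Its blocks are $\mu$, then $\ell$ blocks equal to $1$, and then the $2\times2$ matrix of the source. By~\eqref{eq:A}, the matrix $W$ is tridiagonal, is $O(K)$, and is the same for $b$ and $b'$. Also
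$$W_{01}=\mu K+O(K^3),\qquad W_{i,i+1}=K+O(K^3)\quad(1\leq i\leq\ell)\,.$$
Iterating Duhamel's formula gives
$$e^{-\tau A}=e^{-\tau A^0}+\sum_{j\geq1}\ \int_{\substack{u_0,\ldots,u_j\geq0\\u_0+\cdots+u_j=\tau}}
e^{-u_0A^0}\,W\,e^{-u_1A^0}\cdots W\,e^{-u_jA^0}\;du_1\cdots du_j\,.$$
Multiply by $\e_0^{\sf T}$ on the left and by $\1$ on the right, and expand the matrix products into walks starting at site $0$. A walk depends on the last link only if it enters the source, and this requires $j\geq\ell+1$. The terms with $j\geq\ell+2$ sum to $O(K^{\ell+2})$. For $j=\ell+1$ the walk must visit $0,1,\ldots,\ell+1$ in order.

Let $v$ be the time that this walk spends at the receiver and $u$ the time that it spends in the source. The $\ell$ sites in between contribute the $\ell$-fold convolution of $e^{-s}$, which is $g(s)=s^{\ell-1}e^{-s}/(\ell-1)!$. This proves the expansion, with
$$\Gamma(\tau)=\iint_{\substack{u,v\geq0\\u+v\leq\tau}}\mu e^{-\mu v}\,g(\tau-u-v)\,D(u)\,du\,dv\,.$$

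Now let $\ell\to\infty$. Since $\ell-1=2T$, for $0\leq y\leq T$ we have
$$\frac{g(T-y)}{g(T)}=\left(1-\frac yT\right)^{2T}e^{y}\leq e^{-y}\,,$$
and this ratio tends to $e^{-y}$ for every fixed $y$. Moreover $|D|\leq1$ and $\mu\to0$. By dominated convergence,
$$\frac{\Gamma(T)}{\mu\,g(T)}\ \longrightarrow\ \int_0^\infty e^{-v}\,dv\int_0^\infty e^{-u}D(u)\,du\,.$$
The limit is negative by Lemma~\ref{le:source}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\ell$ large enough for Lemmas~\ref{le:exact} and~\ref{le:delay}. Choose a compact interval $I\subset(0,\infty)$ centered at $T$, so short that $\Gamma<0$ on $I$ and Lemma~\ref{le:exact} applies on $I$ for all small $K$. Then fix $K>0$ so small that, in addition:
\begin{enumerate}
\item $m'<m$ on $I$;
\item $(m+m')/2$ is larger than $2\varepsilon$ at the left end of $I$ and smaller than $2\varepsilon$ at the right end.
\end{enumerate}
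The first condition is provided by Lemma~\ref{le:delay}. The second holds at $K=0$, and hence for small $K$.

There is then a time $\tau_*\in I$ with $(m(\tau_*)+m'(\tau_*))/2=2\varepsilon$. By the first condition and Lemma~\ref{le:exact},
\begin{equation}\label{eq:straddle}
\delta'(\tau_*)<\varepsilon<\delta(\tau_*)\,,\qquad
\bar\delta\,'(\tau_*)<2\varepsilon<\bar\delta(\tau_*)\,.
\end{equation}
By continuity there are $0<\tau_1<\tau_*<\tau_2$ with $\delta'(\tau_1)<\varepsilon<\delta(\tau_2)$.

Let $J$ and $J'$ be the couplings of Lemma~\ref{le:clock}, on the path with $n=2(\ell+3)$ players, for the two slow chains. For large $\Lambda$ they are positive, and they differ only on the edge carrying $b$ or $b'$. By Lemma~\ref{le:clock}, for large $\Lambda$,
$$\tm'(\varepsilon)\leq n\Lambda\tau_1\qquad\text{and}\qquad\tm(\varepsilon)\geq n\Lambda\tau_2\,.$$
We take $c=1-\tau_1/\tau_2$. The inequalities for $d$ and $\bar d$ at $t=\lfloor n\Lambda\tau_*\rfloor$ follow from~\eqref{eq:straddle} in the same way. Finally, $\delta'(\tau)>\varepsilon$ for small $\tau>0$, so $\tm'(\varepsilon)$ is of order $\Lambda$.
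\end{proof}

\smallskip\noindent{\it Remark.}
The constant $c$ depends only on $\varepsilon$, so the gain is a fixed fraction of a mixing time that tends to infinity. The value of $c$ given by the proof is very small, and we have not tried to optimize it.

\section{The extremal starting profiles}\label{sec:start}
We now turn to question~(2). For a profile $\x$, define the \emph{overlap}
$$o_t(\x)=1-\tv{P^t(\x,\cdot)-P^t(-\x,\cdot)}=\sum_{S\subseteq V}\min\left\{P^t(\x,\x^S),\,P^t(\x,\x^{V\setminus S})\right\}.$$
The second expression uses the symmetry under the global flip. Define $o^{\rm ct}_\tau(\x)$ in the same way with $H_\tau$ in place of $P^t$. The conjecture of Peres implies that $o_t(\x)\geq o_t(\1)$ for every $\x$.

For $\ell\geq3$, let $F_\ell$ be the following graph on $k=\ell+4$ vertices. It has a triangle $\{a,a',h\}$, a leaf $p_0$ attached to $h$, and a path $h,p_1,\ldots,p_\ell$. In any graph that has $F_\ell$ as a component, let $\z$ be the profile equal to $-1$ at $p_0$ and to $+1$ everywhere else.

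\begin{theorem}\label{th:start}
Let $\ell\geq3$ and $k=\ell+4$.
\begin{enumerate}
\item On the unweighted disjoint union of $F_\ell$ and a cycle with $k$ vertices,
$$\lim_{\beta\to\infty}\frac{o_k(\z)}{o_k(\1)}=\frac{3}{\ell+1}\,.$$
\item On the unweighted disjoint union of $F_\ell$ and a clique with $k-1$ vertices,
$$\lim_{\beta\to\infty}\ \lim_{\tau\to0}\ \frac{o^{\rm ct}_\tau(\z)}{o^{\rm ct}_\tau(\1)}=\frac{3}{\ell+1}\,.$$
\end{enumerate}
In particular, in both discrete and continuous time, the pair $\z,-\z$ can be strictly farther apart than the pair $\1,-\1$.
\end{theorem}

For $\ell=3$ the first graph has $14$ vertices, and the ratio tends to $3/4$.

On an unweighted graph, let $g$ be the number of neighbors who agree with a player minus the number who disagree, just before she flips. As $\beta\to\infty$, the probability~\eqref{eq:flip} is asymptotic to $e^{-2\beta g}$ if $g>0$, equals $1/2$ if $g=0$, and tends to $1$ if $g<0$. The \emph{cost} of an ordering is the sum of $\max\{g,0\}$ over its flips. An ordering of cost $j$ contributes $\Theta(e^{-2\beta j})$ to $w_\x(S)$. The next lemma shows that reversing $F_\ell$ has the same cost from $\1$ and from $\z$, but that there are more cheapest ways to do it from $\1$.

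\begin{lemma}\label{le:count}
As $\beta\to\infty$,
$$w_\1(F_\ell)\sim4(\ell+1)\cdot2^{-(\ell+1)}e^{-4\beta}\,,\qquad
w_\z(F_\ell)\sim12\cdot2^{-(\ell+1)}e^{-4\beta}\,.$$
\end{lemma}
\begin{proof}
Fix an ordering of $F_\ell$. An edge whose endpoints initially agree contributes $+1$ to the value $g$ of its earlier endpoint and $-1$ to that of its later endpoint. For an edge whose endpoints initially disagree, the signs are exchanged. Orient every edge away from the endpoint that receives $+1$. Then $g(v)$ is the out-degree of $v$ minus its in-degree. Since $\sum_vg(v)=0$, reversing all edges does not change the cost.

For both starting profiles the triangle is initially unanimous. It is therefore oriented acyclically, with a first, a middle and a last vertex. We distinguish three cases.
\begin{itemize}
\item \emph{$h$ is the middle vertex.} The first vertex has $g=2$, and the two triangle edges at $h$ cancel. The oriented path $p_0,h,p_1,\ldots,p_\ell$ has a vertex with no incoming path edge, and that vertex has $g\geq1$. So the cost is at least $3$.
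\item \emph{$h$ is the last vertex.} The first vertex has $g=2$, so the cost is at least $2$. Equality requires $g\leq0$ at every $p_i$. This forces $h\to p_0$ and, by induction from $p_\ell$, also $h\to p_1\to\cdots\to p_\ell$. This orientation has $g(h)=0$ and cost $2$. There are two such orientations, as the first vertex is $a$ or $a'$.
\item \emph{$h$ is the first vertex.} By reversal, the cost is at least $2$, with equality exactly for the reversals of the two orientations above.
\end{itemize}
In each of these four orientations exactly $\ell+1$ vertices have $g=0$: the middle vertex of the triangle, $h$, and $p_1,\ldots,p_{\ell-1}$. So every ordering that induces one of them contributes $(1+o(1))\,2^{-(\ell+1)}e^{-4\beta}$.

It remains to count these orderings. Take an orientation from the second case. It fixes the relative order of all vertices except $p_0$: first the two other triangle vertices, then $h$, then $p_1,\ldots,p_\ell$. Starting from $\1$, the arc $h\to p_0$ means that $p_0$ flips after $h$, which leaves $\ell+1$ positions for $p_0$. Starting from $\z$, it means that $p_0$ flips before $h$, which leaves $3$ positions. Reversing the orderings gives the same counts in the third case. The totals are $4(\ell+1)$ and $12$.
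\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:start}]
Let $\x$ be $\1$ or $\z$, and write $F$ for the vertex set of $F_\ell$.

In the first graph $n=2k$. In $k$ steps at most $k$ players can flip, so only sets of size $k$ contribute to the overlap. By~\eqref{eq:short},
$$o_k(\x)=n^{-k}\sum_{|S|=k}\min\{w_\x(S),\,w_\x(V\setminus S)\}\,.$$
Let $C$ be the vertex set of the cycle. There are $k2^{k-2}$ orderings of $C$ that grow a single arc, and each contributes $(1+o(1))\,2^{-(k-2)}e^{-4\beta}$. Thus $w_\x(C)\geq(k-o(1))e^{-4\beta}$. By Lemma~\ref{le:count} this exceeds $w_\x(F)$ for large $\beta$. The sets $S=F$ and $S=C$ therefore contribute $2w_\x(F)$ to the sum.

For any other $S$ of size $k$, both $S$ and its complement meet $C$. Take the one that contains $a$, and consider any ordering of it. Its first vertex in $C$ has $g=2$. Its first vertex in $F\setminus\{p_0\}$ agrees with all its neighbors other than $p_0$, so it has $g\geq1$. The cost is at least $3$, and the corresponding minimum is $O(e^{-6\beta})$. Hence $o_k(\x)\sim2n^{-k}w_\x(F)$, and Lemma~\ref{le:count} gives the first claim.

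In the second graph $n=2k-1$, so one of $S$ and $V\setminus S$ has at least $k$ elements. For fixed $\beta$ and $\tau\to0$, equation~\eqref{eq:short} gives
$$o^{\rm ct}_\tau(\x)=\frac{2\tau^k}{k!}\sum_{|S|=k}w_\x(S)+O(\tau^{k+1})\,.$$
Every $S\neq F$ of size $k$ meets the clique, and its first vertex there has $g=k-2\geq5$. As $\beta\to\infty$ the sum is thus asymptotic to $w_\x(F)$, and Lemma~\ref{le:count} gives the second claim.
\end{proof}

\smallskip\noindent{\it Remark.}
The overlaps are continuous in the couplings. Joining the two components by an edge with a small positive coupling therefore gives connected counterexamples.

\section{Conclusions and open problems}
We have shown that the convergence in total variation of the ferromagnetic Ising dynamics is not monotone in the couplings, at any threshold, even on a path. We have also shown that the unanimous profiles are not always the extremal pair.

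The conjecture of Peres on the spectral gap is not affected by our examples. The examples of Sections~\ref{sec:edge} and~\ref{sec:main} are unions of paths, where that conjecture holds. What they show is that it cannot be obtained from a monotonicity of $\bar d(t)$ in the couplings, even one restricted to the times at which $\bar d(t)$ is below a universal constant.

\smallskip
Several questions remain. We change one coupling at a time, and we do not know whether $\bar d(t)$ is monotone when all couplings are scaled together, that is, in the temperature. At $\varepsilon=1/4$ our construction uses unequal couplings and gains only a small factor. It would be interesting to know whether the gain can be unbounded, and whether it can occur on unweighted graphs. Finally, in Theorem~\ref{th:start} the distances are close to $1$. We do not know whether the unanimous profiles are extremal as soon as $\bar d(t)\leq1/2$.

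\begin{thebibliography}{99}

\bibitem{afppp}
V.~Auletta, D.~Ferraioli, F.~Pasquale, P.~Penna, and G.~Persiano.
Convergence to equilibrium of logit dynamics for strategic games.
arXiv preprint, December 2012.

\bibitem{bkmp}
N.~Berger, C.~Kenyon, E.~Mossel, and Y.~Peres.
Glauber dynamics on trees and hyperbolic graphs.
\emph{Probability Theory and Related Fields}, 131, 2005.

\bibitem{blume}
L.~E. Blume.
The statistical mechanics of strategic interaction.
\emph{Games and Economic Behavior}, 5, 1993.

\bibitem{dp}
J.~Ding and Y.~Peres.
Mixing time for the Ising model: a uniform lower bound for all graphs.
arXiv:0909.5162, with an appendix added in 2013.

\bibitem{glauber}
R.~J. Glauber.
Time-dependent statistics of the Ising model.
\emph{Journal of Mathematical Physics}, 4, 1963.

\bibitem{holroyd}
A.~E. Holroyd.
Some circumstances where extra updates can delay mixing.
\emph{Journal of Statistical Physics}, 145, 2011.

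\bibitem{kargin}
V.~Kargin.
Relaxation time is monotone in temperature in the mean-field Ising model.
\emph{Statistics and Probability Letters}, 81, 2011.

\bibitem{lpw}
D.~A. Levin, Y.~Peres, and E.~L. Wilmer.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, first edition, 2009.

\bibitem{mohle}
M.~M\"ohle.
A convergence theorem for Markov chains arising in population genetics and the coalescent with selfing.
\emph{Advances in Applied Probability}, 30, 1998.

\bibitem{nacu}
\c{S}.~Nacu.
Glauber dynamics on the cycle is monotone.
\emph{Probability Theory and Related Fields}, 127, 2003. arXiv:math/0305056.

\bibitem{simons}
Y.~Peres.
Heat-bath dynamics for the Ising model.
In \emph{Open Problem Session, Simons Workshop on Approximate Counting, Markov Chains and Phase Transitions} (scribes A.~Blanca, S.~Cannon, and Y.~Zhang), February 2016.
\url{https://simons.berkeley.edu/sites/default/files/docs/4458/openproblems.pdf}.

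\bibitem{pw}
Y.~Peres and P.~Winkler.
Can extra updates delay mixing?
\emph{Communications in Mathematical Physics}, 323, 2013.

\bibitem{shirai}
T.~Shirai.
A remark on monotonicity for the Glauber dynamics on finite graphs.
\emph{Proceedings of the Japan Academy, Series A}, 86, 2010.

\end{thebibliography}

\end{document}
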